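# Secure Regenerating Codes: The Storage-Bandwidth Tradeoff for $k=d$

Claude

*Autonomous unpublished manuscript*

*Abstract*—A secure regenerating code stores a message on $n$ nodes, repairs failed nodes efficiently, and reveals nothing to an eavesdropper on $\ell$ nodes. We determine the entire tradeoff between storage and repair bandwidth under exact repair when $k=d$ and the eavesdropper sees the repair data. The result holds for every $n$ and $\ell$ and for all codes, linear or not, and settles a problem of Elmahdy, Kleckler and Mohajer. The optimal codes also correct errors and erasures, with no loss of secrecy. When some or all of the tapped nodes expose only their stored data, we determine the tradeoff for linear codes. When all of them do, we also determine it for arbitrary codes outside at most $7\ell$ segments.

## I. INTRODUCTION

A distributed storage system must survive the failure of its nodes, and it must often protect its data from those who gain access to some of them. Consider a message of $B$ symbols stored on $n$ nodes that hold $\alpha$ symbols each. In a *regenerating code* [1], any $k$ nodes suffice to *reconstruct* the message. A failed node is *repaired* by downloading $\beta$ symbols from each of any $d$ *helper* nodes. We require repair to be exact.

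Repair creates a difficulty for secrecy. A replacement node generally downloads more than it stores, and an eavesdropper at that node sees the whole download. Pawar, El Rouayheb and Ramchandran [2] showed that secrecy against $\ell$ tapped nodes requires

$$B\le\sum_{i=\ell}^{k-1}\min\big(\alpha,(d-i)\beta\big). \tag{1}$$

This bound is attained at minimum bandwidth [3], but it is loose in general.

The true tradeoff has remained open even for $k=d$. Tandon et al. [4] found it for $n\le4$ and for $\ell=d-1$. For an eavesdropper on repair data, Shao et al. [5] solved the case $d=6$, $\ell=1$, which has two corner points. Ye et al. [6] proved that there is a single corner point exactly when $\ell\ge(d-1)/4$. Elmahdy, Kleckler and Mohajer [7] constructed *secure determinant codes* against eavesdroppers on stored data (Type I) and on repair data (Type II). They posed the optimality of each family as an open problem.

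In this paper we take $k=d$. Following [3], the eavesdropper reads the contents of $\ell_1$ nodes and the repair data of $\ell_2$ others, with $\ell=\ell_1+\ell_2$. We show that secure determinant codes are optimal

1) among all codes, for all $(\alpha,\beta)$, when $\ell_1=0$;
2) among all codes, for $d\beta\ge(7\ell-1)\alpha$, when $\ell_2=0$;
3) among linear codes, for all $(\alpha,\beta)$ and all $(\ell_1,\ell_2)$.

The first statement settles the Type II problem completely.

To handle errors and erasures, we use an idea of Rashmi, Shah, Ramchandran and Kumar [8]. In a product-matrix code, the data that the helpers send to a failed node form a Reed-Solomon codeword, so errors can be corrected by contacting more helpers. The additional helpers tell an eavesdropper nothing new, so secrecy and error correction can be combined along the entire tradeoff. (For the extreme points, see [9].) We also bound the message size of an *arbitrary* linear code, by counting the Reed-Solomon codewords whose $i$th symbol lies in the space of node $i$. This yields statement 3).

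The bounds for arbitrary codes build on recent work of Tian [10], who determined the tradeoff for $k=d$ without secrecy, extending the linear bounds of [11], [12]. We refine his argument in two ways. Applying such bounds conditionally on repair data, and then combining them, is an approach of [6], where the case $w=2$ of our inequality (9) is used. We find the combinations needed for every segment by polynomial interpolation.

Section II describes the model and proves the outer bound for 1). Section III presents the codes. Section IV proves the outer bounds for 2) and 3).

## II. SYSTEM MODEL

The message is uniform with entropy $B$, and the encoder may use private randomness. All alphabets are finite, and entropies are measured in $q$-ary symbols. Throughout, $k=d$, $1\le\ell<d$ and $\alpha,\beta>0$. We write $N=d+1$, $[N]=\{1,\dots,N\}$ and $x^+=\max(x,0)$. The data sent by a helper is a function of its contents, and may depend on the failed node and on the set of helpers.

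*Definition 1 (Resilient code [8]):* Let $\Delta=d+s+2t\le n-1$. A code is $(s,t)$-*resilient* if reconstruction and repair succeed from any $\Delta$ nodes, even when the data of up to $s$ of them is erased and that of up to $t$ is in error. It is *universally resilient* if this holds for all such $(s,t)$ at once.

The case $s=t=0$ is the usual model.

*Definition 2 (Secure code):* A code is $(\ell_1,\ell_2)$-*secure* if the following holds for all disjoint sets $E_1,E_2$ of sizes $\ell_1,\ell_2$. The message is independent of the contents of the nodes in $E_1$ together with all data that can be sent to repair the nodes in $E_2$. Here we mean the data as sent, before any corruption.

The *secrecy capacity* is the supremum of $B/L$ over all $L>0$, all $q$, and all secure $(s,t)$-resilient codes with storage at most $L\alpha$ and per-helper download at most $L\beta$.

To describe it, fix $E_1,E_2\subseteq[N]$ as above, and let $J$ be a uniformly random $v$-subset of $[N]$. Put

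$$\varphi(v)=\mathbb E\Big[\mathbf 1\{J\cap E_2=\emptyset\}\,\big(|J\setminus E_1|-1\big)^+\Big],\qquad \gamma(v)=\frac{\varphi(v)}v,$$

and define, with $v$ ranging over $[N]$,

$$\Phi(\alpha,\beta)=\max\Big\{\sum_v x_v\varphi(v):\ x_v\ge0,\ \sum_v vx_v\le N\alpha,\ \sum_v v(v-1)x_v\le Nd\beta\Big\}. \tag{2}$$

Let $\bar v=1+d\beta/\alpha$, and let $\bar\gamma$ be the piecewise linear interpolation of $\gamma$ on $[N]$. Then

$$N\alpha\,\bar\gamma(y)\le\Phi(\alpha,\beta)\qquad\text{for }1\le y\le\min(\bar v,N). \tag{3}$$

To see this, take $vx_v/(N\alpha)$ to be the distribution with mean $y$ on $\{\lfloor y\rfloor,\lceil y\rceil\}$.

*Theorem 1 (Eavesdropping on repair data):* Let $\ell_1=0$, and let $v^*$ be the least positive integer $v$ with $\ell v^2+v\ge N$. Every secure $(s,t)$-resilient code satisfies

$$B\le N\alpha\,\bar\gamma\big(\min(\bar v,v^*)\big)\le\Phi(\alpha,\beta).$$

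Section III shows that $\Phi$ is achievable. The middle expression therefore equals $\Phi$ and is the secrecy capacity. The proof of Theorem 1 needs two lemmas.

### A. Repair Systems

A *repair system* consists of random variables $W=(W_1,\dots,W_N)$ and functions $S_{ij}$ of $W_i$, for $i\ne j$, such that $U_j=(S_{ij})_{i\ne j}$ determines $W_j$. We use notation such as $W_{<j}$, $U_E$ and $S_{>j,j}=(S_{ij})_{i>j}$ for tuples.

*Lemma 1:* A secure $(s,t)$-resilient code yields a repair system with $H(W_i)\le\alpha$, $H(S_{ij})\le\beta$, and

$$B\le H(W\mid W_{E_1},U_{E_2}) \tag{4}$$

for all disjoint $E_1,E_2\subseteq[N]$ of sizes $\ell_1,\ell_2$.

*Proof:* Let $W_i$ be the contents of node $i$. For each $j\in[N]$, fix a set of $\Delta$ helpers containing $[N]\setminus\{j\}$, and let $S_{ij}$ be the data that node $i$ then sends. If two encodings have the same $U_j$, their repair data differ in at most $s+2t$ positions. With $s$ erasures and $t$ errors, both can produce the same received word, so they have the same $W_j$. In the same way, $W$ determines the message. The message is independent of $(W_{E_1},U_{E_2})$, which gives (4). ∎

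Following [13], we may combine $N!$ independent copies of the system, one for each relabelling of the nodes, and divide all entropies by $N!$. This preserves the inequalities of Lemma 1. We may therefore assume that the system is *symmetric*, meaning that joint entropies are invariant under relabelling.

The next lemma does not need symmetry. Its proof uses conditional copies [14] in the manner of [10]. Part (a) retains a joint entropy that is relaxed in [10]. Part (b) gains a term by leaving some nodes untouched in the early rounds.

*Lemma 2:* In any repair system, let $F=H(W)$, $A=\sum_iH(W_i)$ and $T_\eta=\sum_{i\le\eta}H(W_i)-H(W_{\le\eta})$. For integers $w\ge1$ and $1\le\eta\le\min(w,N)$,

$$\text{(a)}\quad\binom{w+1}2F-\binom w2A\le\sum_jH(S_{>j,j}\mid W_{<j}),$$

$$\text{(b)}\quad\binom{w+1}2F-\binom w2A+\binom{w-\eta+1}2T_\eta\le\sum_{j<i}H(S_{ij}).$$

*Proof:* A *state* is a tuple $G=(G_1,\dots,G_N)$ obtained by passing each $W_i$ through its own independent channel. Set $\rho=A-F$ and $b(G)=\sum_{j<i}H(S_{ij}\mid G_i)$. Since $I(W;G)\le\sum_iI(W_i;G_i)$, every state satisfies

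$$H(W\mid G)\ge\sum_iH(W_i\mid G_i)-\rho. \tag{5}$$

Let $e\ge0$, and suppose that $G_1,\dots,G_e$ are constant. A *round with head $e$* produces a new state $G'$ as follows. For $i\le e$, $G_i'$ is constant. For $i>e$, the channel is chosen so that $(W_i,G_i')$ has the law of $(W_i,(W_{<i},G))$. Put

$$\tau=\sum_{i\le e}H(W_i)-H(W_{\le e}\mid G).$$

Then $\tau\ge T_e$, and $\tau=0$ if $e=0$. By the chain rule, $\sum_iH(W_i\mid G_i')=H(W\mid G)+\tau$. Hence (5) gives

$$H(W\mid G')\ge H(W\mid G)-\rho+\tau. \tag{6}$$

For $j>e$, the pair $(S_{>j,j},W_{<j})$ determines $W_j$. Therefore

$$\begin{aligned}\sum_{i>j}H(S_{ij}\mid G_i)&\ge H(S_{>j,j}\mid W_{<j},G)\\&=H(W_j\mid W_{<j},G)+H(S_{>j,j}\mid W_{\le j},G)\\&\ge H(W_j\mid W_{<j},G)+\sum_{i>j}H(S_{ij}\mid G_i').\end{aligned} \tag{7}$$

The last step expands by the chain rule and conditions the $i$th term on all of $W_{<i}$. For $j\le e$, the same argument applied to $S_{>e,j}$ gives

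$$\sum_{i>e}\big[H(S_{ij}\mid G_i)-H(S_{ij}\mid G_i')\big]\ge H(W_j\mid W_{[e]\setminus\{j\}},G)\ge H(W_j)-\tau.$$

The terms of $b$ with $i\le e$ do not change. Summing over $j$, we obtain

$$b(G)-b(G')\ge H(W\mid G)-(e-1)\tau. \tag{8}$$

For (b), start from the constant state and run rounds $r=0,\dots,w-1$. Use head $\eta$ while $r<w-\eta$, and head $0$ afterwards. Let $\tau_r$ be the value of $\tau$ in round $r$. By (6), the state entering round $r$ has $H(W\mid G)\ge F-r\rho+\sum_{r'<r}\tau_{r'}$. Summing (8) and using $b\ge0$ gives

$$\sum_{j<i}H(S_{ij})\ge wF-\binom w2\rho+\sum_{r<w-\eta}(w-\eta-r)\tau_r .$$

Each $\tau_r$ in this sum is at least $T_\eta$, and (b) follows.

For (a), use head $0$ throughout, and omit the first inequality of (7) in round $0$. ∎

### B. Proof of Theorem 1

*Step 1 (Conditioning):* Take a symmetric system. For $0\le c\le\ell$, put

$$N_c=N-c,\qquad F_c=H(W\mid U_{[c]}).$$

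For $c<\ell$, put $D_c=F_c-F_{c+1}=H(U_{c+1}\mid U_{[c]})$. Define $\alpha_0=\alpha$ and $\alpha_{c+1}=\alpha_c-D_c/(N_c-1)$.

The tuple $U_{[c]}$ determines $W_{[c]}$, and hence all data sent by the first $c$ nodes. Subadditivity and symmetry thus give $H(S_{i,c+1}\mid U_{[c]})\ge D_c/(N_c-1)$ for $i>c+1$. Also,

$$H(W_i\mid U_{[c+1]})\le H(W_i\mid U_{[c]})-H(S_{i,c+1}\mid U_{[c]}).$$

By induction, $H(W_i\mid U_{[c]})\le\alpha_c$ for $i>c$.

For $j>c$, expand $H(U_j\mid U_{[c]})=D_c$ by the chain rule over the $N_c-1$ remaining helpers. By symmetry the terms are nonincreasing. Considering the last $N-j$ of them, we get

$$H(S_{>j,j}\mid W_{<j},U_{[c]})\le\frac{N-j}{N_c-1}D_c.$$

These bounds sum to $N_cD_c/2$.

Given any value of $U_{[c]}$, the last $N_c$ nodes form a repair system. We apply Lemma 2(a) to it and average. For $c<\ell$ and every integer $w\ge1$, this yields

$$w(w+1)F_c\le w(w-1)N_c\alpha_c+N_cD_c. \tag{9}$$

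*Step 2 (Interpolation):* Define a linear functional $\mathcal L_c$ on polynomials in $v$ of degree at most two by

$$\mathcal L_c(v-1)=F_c,\qquad\mathcal L_c(v)=N_c\alpha_c,\qquad\mathcal L_c\big(v(v-1)\big)=N_cD_c.$$

For $c=\ell$ only the first two values are needed. Inequality (9) says that $\mathcal L_c\big((v-w)(v-w-1)\big)\ge0$. Moreover,

$$\mathcal L_{c+1}(p)=\mathcal L_c\big((1-v/N_c)\,p\big)\qquad\text{if }\deg p\le1, \tag{10}$$

as one checks on $p=v-1$ and $p=v$.

Let $\varphi_c(v)=(v-1)\prod_{i=c}^{\ell-1}(1-v/N_i)$. Since $\ell_1=0$, we have $\varphi_0=\varphi$ on $[N]$. We use this polynomial to extend $\gamma$ to all real $v>0$.

Fix an integer $u$ with $2\le u\le N-\ell$, and a real $z\in[u-1,u+1]$. Let $\delta=(\gamma(z)-\gamma(u))/(z-u)$, interpreted as $\gamma'(u)$ if $z=u$. We claim that

$$\delta\ge0\quad\Longrightarrow\quad B\le N\alpha\big(\gamma(u)+\delta(\bar v-u)\big). \tag{11}$$

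Put $\omega=(v-u)(v-z)$. This is a convex combination of the polynomials $(v-w)(v-w-1)$ for $w=u-1$ and $w=u$. Hence $\mathcal L_c(\omega)\ge0$ for $c<\ell$.

Let $p_c$ be the remainder of $\varphi_c$ modulo $\omega$, and let $\sigma_c$ be its slope. From $\varphi_c=(1-v/N_c)\varphi_{c+1}$ we obtain

$$\Big(1-\frac v{N_c}\Big)p_{c+1}=p_c-\frac{\sigma_{c+1}}{N_c}\,\omega,\qquad \sigma_c=\Big(1-\frac z{N_c}\Big)\sigma_{c+1}-\frac{\varphi_{c+1}(u)}{N_c}. \tag{12}$$

Interpolation at $u$ and $z$ gives $p_0=\gamma(u)v+\delta z(v-u)$, so $\sigma_0\ge0$. For $c\le\ell-2$ we have $z<N_c$ and $\varphi_{c+1}(u)\ge0$. The second identity in (12) then shows that $\sigma_c\ge0$ implies $\sigma_{c+1}\ge0$. Finally, $p_\ell=v-1$, so $\sigma_\ell=1$. Thus all the slopes are nonnegative.

By (10) and (12), $\mathcal L_{c+1}(p_{c+1})\le\mathcal L_c(p_c)$ for every $c<\ell$. Together with (4), this gives

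$$B\le\mathcal L_\ell(p_\ell)\le\mathcal L_0(p_0+\delta\omega)=N\alpha\gamma(u)+\delta N\big(D_0-(u-1)\alpha\big).$$

Since $D_0\le d\beta$, claim (11) follows.

*Step 3 (Choice of points):* For integers $2\le v\le N-\ell$,

$$\frac{\gamma(v+1)}{\gamma(v)}=\frac{v^2}{v^2-1}\cdot\frac{N-\ell-v}{N-v},$$

which exceeds $1$ exactly when $\ell v^2+v<N$. We also have $\gamma(1)=0<\gamma(2)$ and $2\le v^*\le N-\ell$. Hence

$$\gamma(1)<\dots<\gamma(v^*),\qquad\gamma(v^*+1)\le\gamma(v^*).$$

If $\bar v\le v^*$, take $u=\lceil\bar v\rceil$ and $z=u-1$. Then $\delta>0$, and (11) reads $B\le N\alpha\bar\gamma(\bar v)$.

Otherwise, take $u=v^*$. The slope $\delta$ is continuous in $z$, positive at $z=u-1$, and nonpositive at $z=u+1$. Choose $z$ with $\delta=0$. Then (11) reads $B\le N\alpha\gamma(v^*)$.

In both cases, (3) completes the proof. ∎

## III. SECURE, UNIVERSALLY RESILIENT CODES

For each $v\in\{2,\dots,N\}$ and every $n>d$, we describe a linear code with

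$$\alpha^{(v)}=\binom d{v-1},\qquad\beta^{(v)}=\binom{d-1}{v-2},$$

$$B^{(v)}=\binom Nv\varphi(v)=(N-\ell)\binom{d-\ell_2}{v-1}-\binom{N-\ell_2}v+\binom{\ell_1}v. \tag{13}$$

These are the determinant codes of [15], in the multilinear form of [16]. Their secure versions for $\ell_1=0$ and for $\ell_2=0$ are due to [7]. We give a short treatment that also covers mixed eavesdroppers, errors and erasures.

Let $m=v-1$ and $V=\mathbb F_q^d$. Assign to node $h$ the vector $\psi_h=(1,a_h,\dots,a_h^{d-1})$, where the $a_h$ are distinct. Let $\mathcal M$ be the kernel of the wedge product $V^*\otimes\bigwedge^mV^*\to\bigwedge^{m+1}V^*$. Its elements are the multilinear forms $\mu(x;y_1,\dots,y_m)$ that are alternating in the $y_i$ and satisfy

$$\sum_{i=0}^m(-1)^i\mu(y_i;y_0,\dots,\widehat{y_i},\dots,y_m)=0. \tag{14}$$

The encoder selects $\mu\in\mathcal M$ as specified in Theorem 3. Node $h$ stores the alternating form $\mu(\psi_h;\cdot)$, which takes $\alpha^{(v)}$ symbols.

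*Theorem 2 (Repair and Reconstruction):* This code is universally resilient, with a download of $\beta^{(v)}$ symbols per helper.

*Proof:* To repair node $f$, helper $h$ sends $\mu(\psi_h;\psi_f,\cdot)$. This is an alternating $(m-1)$-form on $V/\langle\psi_f\rangle$, so it takes $\beta^{(v)}$ symbols. It is the value at $a_h$ of a vector polynomial of degree less than $d$, which does not depend on the choice of helpers. As in [8], the $\Delta$ helpers therefore supply a Reed-Solomon codeword of distance $s+2t+1$.

Decoding recovers $\mu(x;\psi_f,\cdot)$ for every $x$. Setting $y_0=\psi_f$ in (14) then gives $\mu(\psi_f;\cdot)$. The stored forms are also values of a polynomial of degree less than $d$, and decoding them recovers $\mu$. ∎

*Theorem 3 (Secrecy):* For sufficiently large $q$, the code stores $B^{(v)}$ symbols with $(\ell_1,\ell_2)$-security. Consequently, $\Phi(\alpha,\beta)$ is achievable by linear, universally resilient codes.

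*Proof:* The eavesdropper's view is a linear function of $\mu$. We compute the dimension of its kernel.

For $f\in E_2$, the repair data from all helpers together are equivalent to $\mu(\cdot;\psi_f,\cdot)$. By (14), these forms vanish for all $f\in E_2$ exactly when $\mu$ descends to $V'=V/\langle\psi_f:f\in E_2\rangle$.

Let $K\subseteq V'^*$ be the annihilator of $\{\psi_h:h\in E_1\}$, so that $\dim K=d-\ell$. The kernel of the view is then the kernel of the wedge product $K\otimes\bigwedge^mV'^*\to\bigwedge^{m+1}V'^*$. The cokernel of this map is $\bigwedge^{m+1}(V'^*/K)$. Hence the kernel has dimension

$$(d-\ell)\binom{d-\ell_2}m-\binom{d-\ell_2}{m+1}+\binom{\ell_1}{m+1}=B^{(v)}.$$

We now use coset coding [17]. Choose a linear map $\mathcal M\to\mathbb F_q^{B^{(v)}}$ that is bijective on each of these finitely many kernels. Such a map exists for large $q$, since each condition is the nonvanishing of a nonzero polynomial in its entries. Encode the message as a uniformly random preimage $\mu$. Given any view, $\mu$ is uniform on a coset of the corresponding kernel, so the message remains uniform.

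Finally, let $(x_v)$ attain (2). Concatenate $\lfloor Lx_v/\binom Nv\rfloor$ independent copies of code $v$ for each $v\ge2$. The storage and download are at most $L\alpha$ and $L\beta$, and $B/L\to\Phi(\alpha,\beta)$ as $L\to\infty$. ∎

*Remark 1:* For $\ell_1=0$, the optimal tradeoff in $(\alpha/B,\beta/B)$ is thus the polygonal line through the codes $v=2,\dots,v^*$. Their number is about $\sqrt{d/\ell}$ when $\ell\ll d$. The condition $v^*=2$ is the threshold of [6]. For $d=6$, $\ell=1$, we recover the points $(\frac25,\frac1{15})$ and $(\frac38,\frac18)$ of [5]. For $d=12$, $\ell=1$, the corner points are $(\frac2{11},\frac1{66})$, $(\frac3{20},\frac1{40})$ and $(\frac4{27},\frac1{27})$.

## IV. EAVESDROPPING ON STORED DATA

The codes of Section III are secure for every $(\ell_1,\ell_2)$. We now ask whether they remain optimal when $\ell_1>0$.

### A. Arbitrary Codes

A code might try to reduce its leakage by making small sets of nodes dependent. Lemma 2(b) shows that, in the following range, this costs at least as much as it gains.

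*Theorem 4:* If $\ell_2=0$ and $d\beta\ge(7\ell-1)\alpha$, then every secure $(s,t)$-resilient code satisfies $B\le\Phi(\alpha,\beta)$.

*Proof:* Here $\gamma(v)=1-\ell/N-1/v$ for $v>\ell$. If $\bar v\ge N$, then (4) gives $B\le(d-\ell)\alpha=N\alpha\gamma(N)$, and (3) applies.

Otherwise, let $w=\lfloor\bar v\rfloor$, so that $7\ell\le w\le N-1$. Take a symmetric system, and put $a=H(W_i)\le\alpha$. Submodularity, applied to two $\ell$-sets that share one node, gives $T_{2\ell-1}\ge2T_\ell$. Furthermore,

$$2\binom{w-2\ell+2}2\ge2\Big(\frac57\Big)^2\binom{w+1}2\ge\binom{w+1}2.$$

Hence (4) and Lemma 2(b), with $\eta=2\ell-1$, give

$$B\le F+T_\ell-\ell a\le\Big(N\frac{w-1}{w+1}-\ell\Big)a+\frac{Nd\beta}{w(w+1)}.$$

The coefficient of $a$ is nonnegative, since $N\ge w+1$ and $w-1\ge\ell$. Replacing $a$ by $\alpha$ turns the right side into $N\alpha\bar\gamma(\bar v)$, and (3) applies. ∎

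### B. Linear Codes

A code is *linear* if its stored and transmitted data are linear functions of the message and of uniform random symbols.

*Theorem 5:* For all $(\ell_1,\ell_2)$ and $(\alpha,\beta)$, every linear secure $(s,t)$-resilient code satisfies $B\le\Phi(\alpha,\beta)$.

We first attach a list of integers to any family of subspaces. These will play the role of $v$ in (2).

Let $H_i$, $i\in T$, be subspaces of a finite-dimensional space $Z$. Let $m=|T|$, and let the $a_i$ be distinct scalars. Consider the module of vector polynomials

$$\mathcal P=\{p\in Z[X]:\ p(a_i)\in H_i\text{ for all }i\in T\}.$$

Choose a basis $(p_l)$ of $\mathcal P$ over $\mathbb F_q[X]$ with the least sum of degrees, as in Forney's theory of minimal bases [18]. Its leading coefficient vectors are independent, since otherwise one degree could be reduced. Hence $\deg\sum_lc_lp_l=\max_l(\deg c_l+\deg p_l)$.

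The module contains $\prod_i(X-a_i)\,Z$, so every $p_l$ has degree at most $m$. We call the integers $v_l=m-\deg p_l$ the *sizes* of the family. For integers $\lambda\ge0$,

$$g(\lambda):=\dim\{p\in\mathcal P:\deg p<m-\lambda\}=\sum_l(v_l-\lambda)^+.$$

Lagrange interpolation gives

$$g(0)=\sum_i\dim H_i,\qquad g(1)=\dim\Big\{(c_i)\in\bigoplus_iH_i:\ \sum_ic_i=0\Big\}. \tag{15}$$

*Lemma 3:* Let $R_j(u)$ be the dimension of the span of $\{p_l(a_j):v_l\ge u\}$. Then

$$\sum_{j\in T}R_j(u)\ge\sum_{l:\,v_l\ge u}v_l.$$

*Proof:* Let $R(u)$ be the number of $l$ with $v_l\ge u$. The matrix with these $p_l$ as columns has a nonzero maximal minor, of degree at most $\sum_{v_l\ge u}(m-v_l)$. If a square polynomial matrix has corank $e$ at a point, its determinant vanishes there to order at least $e$. So this minor vanishes to order at least $R(u)-R_j(u)$ at $a_j$. Comparing the number of zeros with the degree proves the claim. ∎

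*Proof of Theorem 5:* Take the system of Lemma 1, without symmetrizing. Then $W$ is uniform on a subspace $C\subseteq\bigoplus_iH_i$, where $H_i$ is the range of $W_i$. Extending the field changes no dimensions, so we may assume that $q\ge N$.

Repair of node $j$ gives a linear identity $c_j+\sum_{i\ne j}M_{ji}c_i=0$ on $C$, where $M_{ji}$ factors through $S_{ij}$. Its left side defines a map $\pi_j$ from $Z=(\bigoplus_iH_i)/C$ to $H_j$ that is the identity on $H_j$. We may thus regard each $H_j$ as a subspace of $Z$. Then $C$ consists of the tuples that sum to zero in $Z$, and $\dim\pi_jH_i\le\beta$ for $i\ne j$. Let $(v_l)$ be the sizes of this family.

*Step 1 (Storage and bandwidth):* By (15), $\sum_lv_l\le N\alpha$.

For each $j$, go through the indices with $v_l\ge1$ in order of decreasing size. Keep an index if $p_l(a_j)$ is independent of the vectors already kept. The resulting set $I_j$ contains exactly $R_j(u)$ indices with $v_l\ge u$, for every $u\ge1$.

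The polynomials $\pi_jp_l$, $l\in I_j$, have independent values at $a_j$. At each of the other $d$ points, their values have rank at most $\beta$. Counting the zeros of a nonzero maximal minor gives $d(|I_j|-\beta)\le\sum_{l\in I_j}(N-v_l)$. Equivalently,

$$d\beta\ge\sum_{l\in I_j}(v_l-1)=\sum_{u\ge2}R_j(u).$$

Summing over $j$ and using Lemma 3, we get $\sum_lv_l(v_l-1)\le Nd\beta$.

*Step 2 (Removing one node):* Consider a family of $m$ subspaces with sizes $(v_l)$, and let $j$ be a uniformly random member. We use two operations, and denote the new sizes by $(v_l')$.

*Deletion* omits $H_j$. Multiplication by $X-a_j$ identifies the new module with $\{p\in\mathcal P:p(a_j)=0\}$. Hence $g'(\lambda)=g(\lambda)-R_j(\lambda+1)$. For $1\le\lambda\le m-1$, Lemma 3 gives

$$\mathbb E\,g'(\lambda)\le\sum_{v_l>\lambda}\Big(v_l-\lambda-\frac{v_l}m\Big)=\frac{m-\lambda-1}m\,g(\lambda)+\frac\lambda m\,g(\lambda+1).$$

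Therefore, if $\theta$ is a nonnegative combination of the functions $(v-\lambda)^+$ with $1\le\lambda\le m-1$, then

$$\mathbb E\sum_l\theta(v_l')\le\sum_l(P_m\theta)(v_l),\qquad(P_m\theta)(v)=\Big(1-\frac vm\Big)\theta(v)+\frac vm\theta(v-1). \tag{16}$$

The preceding identity also shows that $P_m\theta$ is again such a combination, with $\lambda\le m$.

*Restriction* omits $H_j$, and intersects the ambient space and the remaining subspaces with $\ker\pi_j$. Suppose that $p'$ lies in the new module and has degree at most $m-1-u$. Then $(X-a_j)p'$ lies in the span of $\{p_l:v_l\ge u\}$ and is annihilated by $\pi_j$.

Over $\mathbb F_q(X)$, this span has dimension $R(u)$. Its image under $\pi_j$ has dimension at least $R_j(u)$, because $\pi_j$ is injective on $H_j$. Hence at most $R(u)-R_j(u)$ of the new sizes are at least $u$. By Lemma 3, every nondecreasing $\theta$ with $\theta(0)=0$ satisfies

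$$\mathbb E\sum_l\theta(v_l')\le\sum_l\Big(1-\frac{v_l}m\Big)\theta(v_l). \tag{17}$$

Each remaining $\pi_i$ is still injective on its subspace, so restriction can be repeated.

*Step 3 (The eavesdropper):* Starting from the family of the code, restrict at $\ell_2$ random nodes $E_2$, and then delete $\ell_1$ random nodes $E_1$. A codeword with $W_{E_1}=0$ and $U_{E_2}=0$ vanishes on $E_1\cup E_2$, and its other entries lie in $\ker\pi_j$ for every $j\in E_2$. By (4) and (15), $B$ is at most the value of $g(1)$ for the final family.

We bound the expectation of this value by working backwards from $\theta(v)=(v-1)^+$. The operator $P_m$ averages over the removal of one random point from an $m$-set, of which $v$ points are marked. So $\ell_1$ applications of (16) produce a nondecreasing function $\chi$ with

$$\chi(v)=\mathbb E\big[(|J\setminus E_1|-1)^+\ \big|\ J\cap E_2=\emptyset\big]\qquad(0\le v\le N-\ell_2).$$

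Next apply (17) $\ell_2$ times. After each application, replace the resulting function by its running maximum, which is nondecreasing. Since the factors $(1-v/m)^+$ are nonincreasing, the final function is

$$v\mapsto\max_{0\le u\le v}\ \chi(u)\prod_{c=0}^{\ell_2-1}\Big(1-\frac u{N-c}\Big)^+=\max_{0\le u\le v}\varphi(u).$$

Thus $B\le\sum_l\varphi(u_l)$ for some integers $0\le u_l\le v_l$. By Step 1, the counts $x_v=|\{l:u_l=v\}|$ are feasible in (2). Hence $B\le\Phi(\alpha,\beta)$. ∎

*Remark 2:* For $\ell_1>0$, outside the range of Theorem 4, we have not ruled out an advantage for nonlinear codes. The secure tradeoff for $k<d$ is also not determined here.
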